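# The Bateman Equation and Meromorphic Solutions of Nonintegrable Wave Equations

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Bateman equation is known to be sufficient for the singularity manifold conditions of several nonintegrable wave equations. We prove a global converse. In two dimensions we determine all solutions, meromorphic in $\mathbb C^2$, of the double sine-Gordon equation and of $\Box_2u=P(u)$, for every polynomial $P$ of degree at least two. They are plane waves, with two explicit exceptions which occur when $P$ is quadratic or cubic and has a double root. No Ansatz or growth condition is imposed. In $n$ dimensions we prove that a meromorphic solution whose singularity manifolds are non-characteristic hyperplanes is a plane wave. We close with some examples.

## 1 Introduction

In the Painlevé test of Weiss, Tabor and Carnevale [13], a Laurent series in powers of a function $\phi$ is substituted into a partial differential equation. For a nonintegrable equation the series exists only if the manifold $\phi=0$ satisfies a condition at the resonance. We study the wave equations
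$$\Box_nu=P(u),\qquad k=\deg P\ge2, \tag{1.1}$$
$$\Box_nu+\lambda\sin\frac u2+\sin u=0,\qquad\lambda\ne0, \tag{1.2}$$
where $P$ is a polynomial and $\Box_n=\partial_{x_0}^2-\sum_{j=1}^{n-1}\partial_{x_j}^2$.

Painlevé tests for 2-dimensional Klein–Gordon equations were carried out in [2, 6, 9]. Weiss [12] found that the condition for the 2-dimensional double sine-Gordon equation is the Bateman equation
$$\phi_{x_0x_0}\phi_{x_1}^2+\phi_{x_1x_1}\phi_{x_0}^2-2\phi_{x_0}\phi_{x_1}\phi_{x_0x_1}=0, \tag{1.3}$$
which says that the level curves of $\phi$ are straight. Kichenassamy and Littman [8] expressed the condition for $\Box_nu=e^u$ through the curvature of the manifold. Euler and Lindblom [5] considered the solutions
$$\sum_{j=0}^{n-1}x_jf_j(\phi)=c \tag{1.4}$$
of Fairlie's $n$-dimensional Bateman equation [7], whose level sets are hyperplanes. They showed that these satisfy the conditions for the double sine-Gordon equation in $n$ dimensions, and for $\Box_2u+u^k=0$ with $k=2,3$. They conjectured the latter statement for all $n$.

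These results are local, and they do not tell us which solutions are single-valued in the whole complex space. For travelling wave reductions of other equations, this question was answered by Eremenko [4] and by Conte and Ng [3], using Nevanlinna theory. That method rests on having finitely many Laurent series. For (1.1) the series contains an arbitrary function, and the singularity manifold may be curved. We know of no earlier classification for (1.1) or (1.2) that does not start from an Ansatz.

In the present paper we give such a classification for $n=2$. Put $x=(x_0+x_1)/2$ and $y=(x_0-x_1)/2$, so that $\Box_2=\partial_x\partial_y$. We show that *all meromorphic solutions are plane waves, apart from*
$$u=B+\frac{6B}{36B^2xy-1}\qquad\text{for}\quad u_{xy}=2(u-B)^2(u+2B),\quad B\neq0, \tag{1.5}$$
$$u=\frac16\,x^{-1/3}\,\wp\big(x^{1/3}y^{1/2};0,g_3\big)\qquad\text{for}\quad u_{xy}=6u^2, \tag{1.6}$$
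*up to translations, the exchange of $x$ and $y$, and affine changes of $u$.* Formula (1.5) is elementary, and (1.6) comes from the integrable Fisher wave equation of Ablowitz and Zeppetella [1]. Our contribution is that the list is complete.

Section 2 contains this classification and the $n$-dimensional result. In Section 3 we return to the Bateman equation and to the conjecture of [5].

## 2 Propositions

For $k=2,3$, an affine change of $u$ gives
$$P(u)=6u^2+g\qquad\text{or}\qquad P(u)=2u^3+au+b. \tag{2.1}$$
With $\ell=2/(k-1)$, the leading term is $\ell(\ell+1)u^k$. In (1.2) we put $v=\exp(iu/2)$ and rescale the independent variables, which gives
$$\Box_n\log v=v^2-v^{-2}+\lambda(v-v^{-1}). \tag{2.2}$$
This equation is invariant under $v\mapsto1/v$.

**DEFINITION.** *A meromorphic solution is a solution $u$ of (1.1), or $v\not\equiv0$ of (2.2), which is meromorphic in all of $\mathbb C^n$. Its singular set $D$ consists of the poles of $u$, respectively the zeros and poles of $v$. A hypersurface $\phi=0$ is non-characteristic where $(\nabla\phi)^2:=\phi_{x_0}^2-\sum_{j\ge1}\phi_{x_j}^2\ne0$. A plane wave is a function of one affine function $r$.*

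For a nonconstant plane wave solution we can take $(\nabla r)^2=1$. One integration then shows that the wave is an elliptic function of $r$, or a degeneration of one.

If $u$ has a pole of order $j$ along a hypersurface, then $kj\le j+2$. Hence $j\le2$, and there are no poles for $k\geq4$.

We use the Nevanlinna functions $T=m+N$ on balls of radius $R$ in $\mathbb C^n$ [10]. We write $S(R,u)$ for a quantity which is $O(\log R+\log^+T(R,u))$ outside a set of finite measure. The following facts are needed.

- The first main theorem gives $N(R,1/w)\le T(R,w)+O(1)$ for $w\not\equiv0$.
- The counting function of an algebraic divisor is $O(\log R)$.
- If $T(R,u)=S(R,u)$, then $u$ is rational.
- For every derivative $\partial^I$ we have $m(R,\partial^Iu/u)=S(R,u)$ (Vitter [11]).

The next Lemma follows the pattern of [4]. The degree of a rational function means that of its numerator minus that of its denominator.

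**LEMMA 1.** *Let $u$ be a meromorphic solution of (1.1).*

*(i) If $D$ is algebraic or empty, then $u$ is rational. Every rational solution has degree at most $0$.*

*(ii) Let $w=Xu+cu$, where $c$ is a constant and $X$ is a vector field with affine coefficients. Suppose that $w$ is entire and vanishes on a nonempty union of components of $D$, and that the other components form an algebraic set. Then $w\equiv0$.*

*Proof:* Where $|u|$ is large we have $|u|\le\text{const}\,|\Box_nu/u|$. Hence $m(R,u)=S(R,u)$ and $T(R,u)=N(R,u)+S(R,u)$, which gives the first claim. If a rational solution had degree $d>0$, then $P(u)$ would have degree $kd$, while $\Box_nu$ has degree at most $d-2$.

In (ii) we have $T(R,w)=m(R,w)=S(R,u)$. If $w\not\equiv0$, then
$$N(R,u)\le2N(R,1/w)+O(\log R)=S(R,u),$$
so $u$ is rational. Then $w$ is a polynomial of degree at most $0$ which has a zero, a contradiction. $\Box$

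In particular, for $k\ge4$ all meromorphic solutions are constant. From now on $P$ has the form (2.1).

For $n=2$, the only curves that are characteristic everywhere are the lines $x=\text{const}$ and $y=\text{const}$. Suppose $u$ has a pole of order $j$ along $x=\xi$. Then $kj\le j+1$, so $k=2$ and $j=1$. Writing $u=A(y)/(x-\xi)+A_0(y)+\cdots$, we find $-A'=6A^2$ and $AA_0=0$. Thus, for some constant $\eta$,
$$u=\frac1{6(x-\xi)(y-\eta)}+O(x-\xi). \tag{2.3}$$

**LEMMA 2.** *Let $\mu,\nu$ be coprime positive integers, and let $U$ be a rational solution of $U_{xy}=\ell(\ell+1)U^k$ with*
$$U(\epsilon^\mu x,\epsilon^\nu y)=\epsilon^{-\ell(\mu+\nu)/2}U(x,y),\qquad\epsilon>0.$$
*If $U$ has a pole off the axes, then $\mu=\nu=1$ and $U=(x/c+cy)^{-\ell}$ for some $c\ne0$.*

*Proof:* Expand $U$ in powers of $y$. By homogeneity, the terms are multiples of $x^iy^j$ with $\mu i+\nu j=-\ell(\mu+\nu)/2$. In particular $i<0$ when $j\ge0$.

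Suppose $y=0$ is a pole. By (2.3), $U=1/(6xy)+O(y)$. There must be a further term, since $U$ has a pole off the axes. For the first one, with $j\ge1$, the equation gives $ij=2$, which is impossible.

So the first term of $U$ has $j\ge0$. If $j\ge1$, then $U_{xy}$ contains $y^{j-1}$ while $U^k=O(y^{kj})$. Hence $j=0$, and $\mu$ divides $\nu$. By symmetry $\mu=\nu=1$.

Now $U=x^{-\ell}\psi(t)$ with $t=y/x$ and $\psi(0)\neq0,\infty$, and
$$t\psi''+(\ell+1)\psi'+\ell(\ell+1)\psi^k=0.$$
A power series solution is determined by $\psi(0)$, and the solutions $(1/c+ct)^{-\ell}$ realize all nonzero initial values. $\Box$

**PROPOSITION 1.** *Let $n\ge2$. A meromorphic solution of (1.1) or (2.2), whose singular set is a union of non-characteristic hyperplanes, is a plane wave.*

*Proof:* Consider first (1.1). If $D$ is empty, $u$ is constant by Lemma 1. Otherwise write each hyperplane as $r=0$, where $r$ is affine and $(\nabla r)^2=1$. For a suitable sign of $r$,
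$$u=r^{-\ell}(1+u_1r+u_2r^2+\cdots).$$
In the recursion, $u_j$ has the coefficient $(j+1)(j-2\ell-2)$. Hence $u_1=0$, and $u_j$ is constant for $j<2\ell+2$.

Suppose two hyperplanes meet. Near a generic point of their intersection, $u$ differs by a holomorphic function from $U=\sum r_i^{-\ell}$, summed over the hyperplanes through that point. The terms of lowest degree give $\Box_nU=\ell(\ell+1)U^k$.

The function $U$ depends on two linear coordinates, in which $\Box_n$ has rank two or one. In rank two, Lemma 2 allows only one pole line. In rank one, the equation is $U_{\xi\xi}=\ell(\ell+1)U^k$, with $U\to0$ as $\xi\to\infty$. Then $U_\xi^2=\ell^2U^{k+1}$, so $U=(\pm\xi+c)^{-\ell}$, and again there is only one pole.

Thus all the hyperplanes are parallel. If $X$ is a constant vector field tangent to them, then $Xu=O(r^{\ell+2})$ along each one. Lemma 1 gives $Xu\equiv0$.

Now consider (2.2). Zeros and poles along the hyperplanes are simple. At a pole, for a suitable sign of $r$,
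$$\log v=-\log r-\tfrac12\lambda r+O(r^2).$$
Near a point of $D$, write $v$ as a nonvanishing holomorphic function times $\prod r_i^{e_i}$, with $e_i=\pm1$. The part of lowest degree on the left of (2.2) is $-\sum e_ir_i^{-2}$. Comparing degrees gives $|\sum e_i|=1$. After replacing $v$ by $1/v$ if necessary, we have $\sum e_i=-1$ and
$$-\sum e_ir_i^{-2}=\text{const}\prod r_i^{2e_i}.$$
The left side has a pole on every $r_i=0$. So all $e_i=-1$, and there is only one hyperplane through the point.

Again the hyperplanes are parallel. For constant $X$ tangent to them, $w=Xv/v$ is entire and vanishes on $D$, and $T(R,w)=S(R,v)$. Equation (2.2) gives $m(R,v)=S(R,v)$. If $w\not\equiv0$, it follows as in Lemma 1 that $v$ is rational. But then $w$ is a polynomial of negative degree, a contradiction. $\Box$

For the rest of this section $n=2$. Along a smooth non-characteristic arc, define $\theta$, a parameter $s$ and the curvature $\kappa$ by
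$$e^{2\theta}=-\frac{dx}{dy},\qquad(\dot x,\dot y)=\tfrac12(e^\theta,-e^{-\theta}),\qquad\kappa=\dot\theta,$$
where the dot is $d/ds$. The arc is straight if and only if $\kappa\equiv0$. Write nearby points as $(x(s),y(s))+\frac r2(e^\theta,e^{-\theta})$, and put $h=1+\kappa r$. Then
$$\partial_x=e^{-\theta}(\partial_r+h^{-1}\partial_s),\qquad\partial_y=e^{\theta}(\partial_r-h^{-1}\partial_s),$$
$$\partial_x\partial_y=\partial_r^2+\kappa h^{-1}\partial_r-h^{-1}\partial_s\,h^{-1}\partial_s. \tag{2.4}$$
Changing the sign of $e^\theta$ reverses $r$, $s$ and $\kappa$.

**PROPOSITION 2.** *For $n=2$, every meromorphic solution of the double sine-Gordon equation (2.2) is a plane wave.*

*Proof:* At a generic point of a characteristic line, $(\log v)_{xy}$ is holomorphic. By (2.2), such a line cannot belong to $D$.

Along any other component, which we may take to be a pole, substitute $\log v=-\log r+v_1r+v_2r^2+\cdots$ and use (2.4). The orders $r^{-1}$ and $r^0$ give
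$$2v_1+\lambda=-\kappa,\qquad\kappa^2+\kappa v_1=v_1(2v_1+\lambda).$$
Hence $\lambda\kappa=0$, which is the condition of Weiss [12]. So $D$ consists of non-characteristic lines, and Proposition 1 applies. $\Box$

For the polynomial equations, the singularity manifold condition has curved solutions. We exclude almost all of them by global arguments, for which we need three more Lemmas.

**LEMMA 3.** *On each component of $D$ other than a characteristic line there are constants $\alpha,\beta$ such that, with $f(\theta)=\alpha e^\theta+\beta e^{-\theta}$,*
$$\kappa^3-\tfrac{27}4b=f(\theta)\qquad(k=3), \tag{2.5}$$
$$2\kappa^2\big(\ddot\kappa-\tfrac{98}{25}\kappa^3\big)=f(\theta)\qquad(k=2). \tag{2.6}$$
*For $k=3$, the sign of $e^\theta$ is fixed by requiring $u=1/r+O(1)$.*

*Proof:* Let $V'=P$. The forms $\frac12u_x^2\,dx+V(u)\,dy$ and $V(u)\,dx+\frac12u_y^2\,dy$ are closed, so their residues along the component are constant. Computing both residues on a line $s=\text{const}$ shows that
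$$J=\operatorname*{Res}_{r=0}\Big(\tfrac12u_r^2+\tfrac12h^{-2}u_s^2+V(u)\Big)$$
is a linear combination of $e^\theta$ and $e^{-\theta}$ with constant coefficients. Write $u=r^{-\ell}\sum u_jr^j$, with $u_0=1$.

For $k=3$, (2.4) gives $u_1=-\kappa/6$ and $u_2=\frac5{36}\kappa^2-\frac a6$. The coefficient $u_3$ cancels from $J$, and
$$J=6u_1u_2+2u_1^3+au_1+b=b-\tfrac4{27}\kappa^3.$$

For $k=2$ and $1\le j\le4$, the recursion is
$$(j+1)(j-6)u_j=6\sum_{i=1}^{j-1}u_iu_{j-i}+\sum_{i=0}^{j-1}(i-2)(-\kappa)^{j-i}u_i+T_j,$$
where $T_1=T_2=0$, $T_3=\ddot u_1$ and $T_4=\ddot u_2-2\kappa\ddot u_1-\dot\kappa\dot u_1+g$. Thus
$$u_1=-\frac\kappa5,\qquad u_2=\frac{49}{300}\kappa^2,\qquad u_3=\frac{\ddot\kappa}{60}-\frac{113}{750}\kappa^3,$$
$$u_4=\frac{4583}{30000}\kappa^4-\frac{67}{1000}\kappa\ddot\kappa-\frac{79}{1500}\dot\kappa^2-\frac g{10}. \tag{2.7}$$
The coefficient $u_5$ cancels from $J$, and
$$\begin{aligned}J&=10u_1u_4+(12u_2+6u_1^2)u_3+6u_1u_2^2+\dot u_1\dot u_2-\kappa\dot u_1^2+gu_1\\&=\tfrac{64}{375}\,\kappa^2\big(\ddot\kappa-\tfrac{98}{25}\kappa^3\big).\qquad\Box\end{aligned}$$

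**LEMMA 4.** *The singular set of a meromorphic solution of (1.1) is a disjoint union $D_0\cup D_1$. The curve $D_1$ is smooth and nowhere characteristic. The set $D_0$ is empty or a single cross $(x-\xi)(y-\eta)=0$. A cross occurs only for $k=2$, and $u-1/[6(x-\xi)(y-\eta)]$ is holomorphic near it.*

*Proof:* Along a smooth non-characteristic pole curve $y=Y(x)$, the two leading orders of the equation give
$$u^{k-1}=-\frac{Y'}{(y-Y)^2}-\frac{Y''}{(k+3)Y'}\,\frac1{y-Y}+O(1). \tag{2.8}$$

Consider a local branch of $D$ at the origin which is not an axis. Its Puiseux series begins with $Y_0(x)=cx^{\nu/\mu}$, where $c\ne0$ and $\mu,\nu$ are coprime positive integers. The functions
$$u_\epsilon(x,y)=\epsilon^{\ell(\mu+\nu)/2}u(\epsilon^\mu x,\epsilon^\nu y)$$
solve (1.1) with the lower coefficients of $P$ multiplied by positive powers of $\epsilon$.

Write $u$ as a quotient of power series and take their lowest weighted homogeneous parts. This gives $u_\epsilon=\epsilon^e(U+o(1))$ as $\epsilon\to0$, locally uniformly off an algebraic curve, with $U\not\equiv0$ rational. We have $e\ge0$, since otherwise $u_\epsilon^k$ would dominate all other terms of the equation.

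Fix $x\ne0$ and a small circle about $Y_0(x)$. For small $\epsilon$, the poles of $u_\epsilon(x,\cdot)$ inside it come from the $N\ge1$ Puiseux series of $D$ with leading term $Y_0$. They tend to $Y_0$ together with their derivatives. By (2.8),
$$\frac1{2\pi i}\oint(y-Y_0)\,u_\epsilon^{k-1}\,dy\longrightarrow-NY_0'\neq0.$$
Hence $e=0$, and $U$ satisfies the hypotheses of Lemma 2, with a pole on $y=Y_0$. Applying (2.8) to $U$ gives $N=1$.

By Lemma 2, $\mu=\nu=1$ and $U$ has only one pole line. Therefore only one branch of this kind passes through the origin, and it is smooth and non-characteristic.

Suppose that $x=0$ also belonged to $D$. By (2.3), $\oint u_\epsilon(x,1)\,dx/x=0$ on a small fixed circle about $0$, for all small $\epsilon$. In the limit $U(0,1)=0$, contrary to Lemma 2. The line $y=0$ is excluded in the same way.

It remains to describe the union $D_0$ of the characteristic pole lines. Let $x=\xi$ be one of them. The residue in (2.3) has a pole at $y=\eta$, so another branch of $D$ passes through $(\xi,\eta)$. By the above, it is the line $y=\eta$.

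Let $y=\eta'$ be any horizontal pole line. Then $\chi=(x-\xi)(y-\eta')u$ is holomorphic near $(\xi,\eta')$. If $\eta'\ne\eta$, (2.3) shows that $\chi(x,\eta')=O((x-\xi)^2)$. But the expansion along $y=\eta'$ gives $\chi(x,\eta')=(x-\xi)/[6(x-\xi')]$ for some $\xi'$. Hence $\eta'=\eta$. By symmetry $D_0$ is a single cross, and (2.3) gives the last assertion. $\Box$

Let $C$ be a component of $D_1$ with $\kappa\not\equiv0$. It is closed in $\mathbb C^2$, and $\operatorname{Re}\theta$ is single-valued on it. We call a local inverse of $\theta$ on $C$ a *sheet*. A sheet satisfies
$$\frac{dx}{d\theta}=\frac{e^\theta}{2\kappa},\qquad\frac{dy}{d\theta}=-\frac{e^{-\theta}}{2\kappa}. \tag{2.9}$$
Its analytic continuations, and its finite limit points, lie in $C$.

**LEMMA 5.** *Let $0<\delta<1$ and $\tau>0$, and let the sets $\Sigma_\pm=\{\operatorname{Re}\theta=\pm\tau\}\subset C$ be nonempty. Suppose that each point of $\Sigma_\pm$ lies on a sheet defined for $\pm\operatorname{Re}\theta\ge\tau$, on which*
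$$\kappa=c\,e^{\pm\delta\theta}(1+\varepsilon(\theta)),\qquad|\varepsilon|\le\tfrac1{10},$$
*where $|c|\neq0$ depends only on the sign. Suppose also that $\alpha x+\beta y$ is bounded on $\Sigma=\Sigma_+\cup\Sigma_-$, with $\alpha\beta\ne0$. Then $\Sigma$ is compact.*

*Proof:* Take $(x_+,y_+)\in\Sigma_+$ and $(x_-,y_-)\in\Sigma_-$. On the sheet through the first point, where $\theta=\theta_+$, put $\zeta=e^{(1-\delta)(\theta-\theta_+)}$. Consider the region $|\zeta|\ge1$, $|\arg\zeta|\le2\pi$. Integrating (2.9) first vertically and then horizontally in the $\theta$-plane gives
$$|x-x_+-c_1\zeta|\le\tfrac19|c_1\zeta|+K,\qquad|y-y_+|\le K.$$
Here $|c_1|\neq0$ and $K$ are independent of the point. We take $K$ large enough for the corresponding estimates at $\Sigma_-$ also.

Suppose $|x_+-x_-|$ is large. Define $\zeta_0$ by $c_1\zeta_0=x_--x_+$ and $|\arg\zeta_0|\le\pi$. By Rouché's theorem on the disc $|\zeta-\zeta_0|\le|\zeta_0|/2$, the sheet contains a graph $y=Y(x)$ over $|x-x_-|<K+1$, with $|Y-y_+|\le K$.

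If $|y_+-y_-|$ is large as well, the sheet through $(x_-,y_-)$ likewise contains a graph $x=X(y)$ over $|y-y_+|<K+1$, with $|X-x_-|\le K$. Then $X\circ Y$ has a fixed point, so the graphs meet. At the common point, $\operatorname{Re}\theta\ge\tau$ and $\operatorname{Re}\theta\le-\tau$, which is impossible.

Thus $\min(|x_+-x_-|,|y_+-y_-|)$ is bounded. Since $\alpha x+\beta y$ is bounded, so are both differences. Hence the closed set $\Sigma$ is bounded. $\Box$

We treat the cubic equation first.

**PROPOSITION 3.** *Every meromorphic solution of $u_{xy}=2u^3+au+b$ is a plane wave, except when $a=-6B^2$ and $b=4B^3$ with $B\ne0$. In that case the only further solutions are the translates of (1.5).*

*Proof:* By Lemma 4, $D=D_1$. By Proposition 1, we may assume that $D$ has a component $C$ with $\kappa\not\equiv0$. The sign convention in Lemma 3 makes $p=e^\theta$ and $\kappa$ single-valued on $C$, and
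$$\kappa^3=F(p):=\alpha p+\tfrac{27}4b+\frac\beta p,\qquad dx=\frac{dp}{2\kappa},\qquad dy=-\frac{dp}{2p^2\kappa}.$$
These integrals continue a sheet along every path of the curve $\kappa^3=F(p)$ on which $p\kappa\ne0$. If $F$ is not constant, one of three cases occurs.

**Case 1: $F$ has a simple zero $p_0\ne0$.** The integrals converge at $p_0$ to a point of $C$. If $\kappa$ vanishes there to order $j$ in $s$, then $p-p_0$ vanishes to order $j+1$. Hence $3j=j+1$, which is impossible.

**Case 2: $F=\alpha p$ or $F=\beta/p$.** By symmetry take $F=\alpha p$. With $p=t^3$, we find $x=\xi+c_1t^2$ and $y=\eta+c_2t^{-4}$. Then $t$ and $-t$ give the same point of $C$ with opposite values of $p$, which is impossible.

**Case 3: $F=\alpha(p-p_0)^2/p$, with $\alpha\beta\neq0$.** Differentiation shows that $\kappa^2-\frac43(\alpha x+\beta y)$ is constant. So Lemma 5 applies with $\delta=1/3$ and large $\tau$.

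A loop with a nonzero period of $dx$, traversed repeatedly, would make $\Sigma$ unbounded. Hence $x$ is a meromorphic function on the compact Riemann surface of $\kappa^3=F(p)$. This surface has one point over each of $0,p_0,\infty$. The only pole of $x$ is a double one over $\infty$, so $x$ has degree two. But $dx$ has a triple zero over $0$, a contradiction.

Therefore $\kappa^3=27b/4\neq0$, and every curved component is a hyperbola
$$Q_j:=(x-\xi_j)(y-\eta_j)-A_j^2=0,\qquad A_j=\frac1{2\kappa_j},\qquad A_j^3=\frac1{54b}.$$
In the normal coordinates, $Q_j=A_jr+r^2/4$, so $u-A_j/Q_j$ is holomorphic along it.

The components of $D$ are disjoint. A non-characteristic line meets every such hyperbola, so $D$ contains no lines. On $Q_1=0$ put $x=\xi_1+t$ and $y=\eta_1+A_1^2/t$. Then
$$Q_2=(\eta_1-\eta_2)t+\big[A_1^2-A_2^2+(\xi_1-\xi_2)(\eta_1-\eta_2)\big]+(\xi_1-\xi_2)A_1^2/t,$$
and this must be a monomial. So two components are either concentric with $A_1\ne A_2$, or have $A_1=A_2$ and centres on one characteristic line.

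It follows that either all components are concentric and there are at most three, or all $A_j$ are equal and all centres lie on one characteristic line. In the second case their number is also finite. Otherwise the hyperbolas would accumulate on a hyperbola or on that line.

By Lemma 1, $u=B+z$, with $B$ constant and $z=\sum A_j/Q_j$. In both cases the leading part of $z$ at infinity is $c(xy)^{-i}$, with $c\neq0$ and $i\ge1$. Comparing degrees in
$$z_{xy}=P(B)+P'(B)z+6Bz^2+2z^3$$
gives $P(B)=P'(B)=0$, $i=1$ and $6B\sum A_j=1$.

Thus $a=-6B^2$ and $b=4B^3$, and the numbers $6BA_j$ are cube roots of unity with sum $1$. They are all equal or all distinct, so there is only one, and $A_1=1/(6B)$. This gives (1.5). Conversely, $z=A/(xy-A^2)$ satisfies $z_{xy}=z^2/A+2z^3$. $\Box$

We turn to the quadratic equation. The function $z^2\wp(z;0,g_3)$ depends only on $z^6$. We write it as $H(z^6)$, where $H(t)=1+g_3t/28+\cdots$ is meromorphic in $\mathbb C$. Then (1.6) reads
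$$u=\frac{H(x^2y^3)}{6xy}, \tag{2.10}$$
which is meromorphic in $\mathbb C^2$. It solves $u_{xy}=6u^2$ because $\wp''=6\wp^2$.

**PROPOSITION 4.** *Every meromorphic solution of $u_{xy}=6u^2+g$ is a plane wave, except when $g=0$. In that case the only further solutions are (2.10), with $g_3\in\mathbb C$, up to translations and the exchange of $x$ and $y$.*

*Proof:* Let $C$ be a component of $D_1$ with $\kappa\not\equiv0$. In Steps 1–4, a prime denotes $d/d\theta$. With $W=\kappa^2$, condition (2.6) becomes
$$W''-\tfrac{196}{25}W=\frac{f}{\kappa^3}. \tag{2.11}$$

**Step 1: $f\not\equiv0$.** Otherwise $W=c_1e^{14\theta/5}+c_2e^{-14\theta/5}$, and by symmetry we may take $c_1\neq0$. Continue a sheet along a path which avoids the zeros of $W$ and ends in a horizontal ray to the right. The integrals (2.9) converge, and their limit is a point of $C$ with $dy/dx=0$. This contradicts Lemma 4.

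**Step 2: continuation of the sheets.** By (2.6), $\kappa\ne0$ wherever $f\ne0$, so $\theta$ is a local coordinate there. The functions $q=W'/W$ and $G=f/\kappa^5$ satisfy
$$q'=\tfrac{196}{25}-q^2+G,\qquad G'=\Big(\frac{f'}f-\frac52q\Big)G. \tag{2.12}$$
We claim that there is a constant $K$ with the following property. If a sheet is defined in a disc $|\theta-\theta_0|<d\le1$ containing no zero of $f$, then
$$\Lambda:=|q|+|G|^{1/2}\le K/d\qquad\text{at }\theta_0. \tag{2.13}$$

We use Zalcman's rescaling argument [14]. Suppose that $d\Lambda(\theta_0)\to\infty$ along a sequence of sheets and discs. In the disc of radius $d/2$ we have $f'/f=O(1/d)$. Choose $\theta_*$ in it to maximize $(d/2-|\theta-\theta_0|)\Lambda(\theta)$, and put $\Lambda_*=\Lambda(\theta_*)$.

As functions of $\Lambda_*(\theta-\theta_*)$, the quantities $q/\Lambda_*$ and $G/\Lambda_*^2$ are uniformly bounded on discs whose radii tend to infinity. A subsequence converges to bounded entire functions, hence to constants $\hat q,\hat G$ with $|\hat q|+|\hat G|^{1/2}=1$. But (2.12) gives $\hat q^2=\hat G$ and $\hat q\hat G=0$. This proves (2.13).

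Now let a sheet be defined in a disc containing no zero of $f$, and follow a radius to the boundary. The zeros of $f$ are simple, so at distance $d$ from the endpoint,
$$|\kappa|^{-1}=|G/f|^{1/5}=O(d^{-3/5}).$$
The integrals (2.9) therefore converge to a point of $C$. If $f\neq0$ at the endpoint, then $\theta$ is a local coordinate at that point, and the sheet extends. So every sheet continues along every path avoiding the zeros of $f$.

**Step 3: the case $\alpha\beta=0$.** Say $\beta=0$. Then a sheet is entire, and (2.13) shows that $q$ and $G$ are constant. As $G\neq0$, (2.12) gives $q=2/5$. By (2.9), $C$ is a curve $(x-\xi)^3(y-\eta)^2=c$, with $c\ne0$. If instead $\alpha=0$, the exponents are exchanged.

**Step 4: the case $\alpha\beta\ne0$ is impossible.** Consider sheets in a half-plane $\operatorname{Re}\theta\geq\tau$ containing no zeros of $f$. Translate $(q,G)$ by any sequence whose real parts tend to $+\infty$, allowing the sheet to vary. By (2.13), a subsequence converges to a bounded entire solution of (2.12) with $f'/f=1$. The limit is therefore one of the constants
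$$\big(-\tfrac{14}5,0\big),\qquad\big(\tfrac{14}5,0\big),\qquad\big(\tfrac25,-\tfrac{192}{25}\big).$$
For large $\tau$, each sheet thus stays close to one of these points throughout the half-plane, uniformly over all sheets.

Near the first point, $G\neq0$ would grow exponentially along horizontal rays, which is impossible. Near the second, the integrals (2.9) would converge to a characteristic point of $C$, as in Step 1. Only the third remains.

Since $\kappa^5=f/G$, the hypothesis on $\kappa$ in Lemma 5 holds with $\delta=1/5$. By symmetry it also holds for $\operatorname{Re}\theta\le-\tau$. Moreover, by (2.9) and (2.11),
$$\tfrac12W'^2-\tfrac{98}{25}W^2+\frac{2f}\kappa-4(\alpha x+\beta y)$$
is constant on $C$. Its first three terms are bounded on $\Sigma$. So $\alpha x+\beta y$ is bounded there, and $\Sigma$ is compact.

By Step 2, $e^{2\theta}$ maps $\{f\ne0\}\subset C$ as a covering onto $\mathbb C\setminus\{0,-\beta/\alpha\}$. Since $\Sigma$ is compact, this covering is finite. The punctures over $-\beta/\alpha$ are filled by points of $C$, again by Step 2. Thus $C$ is a compact Riemann surface with finitely many points removed, the *ends*, which lie over $0$ and $\infty$.

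At an end over $\infty$, choose a local coordinate $t$ with $e^{-2\theta}=t^N$. The single-valued function $W$ has the size of $|t|^{-N/5}$. Hence $N=5j$ and $W=t^{-j}Z(t)$, with $Z$ holomorphic and $Z(0)\ne0$. Equation (2.11) becomes
$$Z''+\tfrac45Z'-\tfrac{192}{25}Z=(\alpha+\beta t^{5j})Z^{-3/2},\qquad{}'=-\frac2{5j}\,t\frac d{dt}.$$
Suppose that $Z$ contains a power $t^i$ with $i$ not divisible by $j$, and take the lowest one. Since $\alpha Z(0)^{-5/2}=-192/25$, its coefficient gives
$$(\rho-4)\big(\rho+\tfrac{24}5\big)=0,\qquad\rho=-\frac{2i}{5j}.$$
This forces $i=12j$, a contradiction. So $Z$ is a function of $t^j$.

Now $dx=\text{const}\cdot t^{-2j}Z^{-1/2}dt/t$ and $dy=-t^{5j}dx$, so $x$ and $y$ are also functions of $t^j$. Distinct values of $t$ give distinct points of $C$, and hence $j=1$. At this end, $dx$ has a triple pole and $dy$ a double zero. At an end over $0$, their roles are exchanged.

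If $e^{2\theta}$ has degree $5M$, there are $M$ ends of each kind. On $C$, the form $dx$ has neither zeros nor poles. Its divisor thus has degree $-M=2\,\text{genus}-2$, so the genus is $0$ and $M=2$.

Choose a global coordinate $t$ in which the ends over $\infty$ are $0$ and $\infty$, and the other two are the roots of $t^2+\sigma t+1$. Then
$$dx=c_1\frac{(t^2+\sigma t+1)^2}{t^3}\,dt,\qquad e^{2\theta}=c_2\Big(t+\sigma+\frac1t\Big)^5.$$
Since $dx$ has no residue, $\sigma^2=-2$. The points $t=\pm1$ lie on $C$, and $\kappa=0$ at both. By (2.6), $e^{2\theta}=-\beta/\alpha$ at both. However,
$$(\sigma+2)^5-(\sigma-2)^5=20\sigma^4+160\sigma^2+64=-176\neq0.$$
This completes Step 4.

**Step 5: the whole singular set.** Suppose first that $D$ has no curved component. If $D_0$ is empty, Proposition 1 applies. Otherwise $D=D_0$, because a non-characteristic line would meet the cross. After a translation, Lemmas 1 and 4 show that $u-1/(6xy)$ is constant, and (2.3) shows that this constant is zero. Thus $g=0$, and we have (2.10) with $g_3=0$.

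Now suppose there is a curved component. After a translation, an exchange of $x$ and $y$, and a substitution $(x,y)\mapsto(cx,y/c)$, it is $x=t^3$, $y=t^{-2}$. These operations preserve the equation and the list of solutions claimed.

The polynomial defining any other component must restrict to a monomial in $t$. This fails for a non-characteristic line, and for a characteristic line other than an axis. For the two kinds of curve in Step 3, the restrictions are, up to a power of $t$,
$$(t^3-\xi)^3(1-\eta t^2)^2-ct^4,\qquad(t^3-\xi)^2(1-\eta t^2)^3-ct^6.$$
The first contains $t^9$, and also a constant term if $\xi\neq0$, or $t^4$ if $\xi=0$. The second contains $t^0$ and $t^3$ if $\xi\ne0$, and it contains $t^8$ and $t^{12}$ if $\xi=0\neq\eta$. Hence $D_1$ is a union of curves $x^2y^3=c_j$, and $D_0$ is empty or is $xy=0$.

**Step 6: the solution.** The function $u_\epsilon=\epsilon u(\epsilon^3x,\epsilon^{-2}y)$ has the same singular set as $u$, and solves the equation with $g$ replaced by $\epsilon^2g$. By (2.7), the coefficients $u_0,\dots,u_3$ depend only on the curve. So $u_\epsilon-u=O(r^2)$ along $D_1$. Differentiating at $\epsilon=1$, we see that
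$$w=3xu_x-2yu_y+u$$
is holomorphic along $D_1$ and vanishes there. The same operator annihilates $1/(xy)$, so $w$ is holomorphic near $D_0$ by Lemma 4. Lemma 1 now gives $w\equiv0$.

Thus $u_\epsilon=u$, which forces $g=0$ and $6xyu=\tilde H(x^2y^3)$. As $xyu$ is holomorphic near the axes, $\tilde H$ is holomorphic at $0$. With $\vartheta=t\,d/dt$, the equation reads
$$(2\vartheta-1)(3\vartheta-1)\tilde H=\tilde H^2.$$
If $\tilde H(0)=0$, then $\tilde H\equiv0$, because $(2j-1)(3j-1)\ne0$ for all integers $j$. So $\tilde H(0)=1$. The $j$th Taylor coefficient then appears in the recursion with the factor $(j-1)(6j+1)$, so $\tilde H$ is determined by $\tilde H'(0)$. It equals $H$ for $g_3=28\tilde H'(0)$. $\Box$

## 3 Application

Plane waves satisfy the Bateman equation. The solutions (1.5) and (1.6) do not, since they have curved level sets or pole sets. The Propositions therefore give the following

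**COROLLARY.** *Let $n=2$. Every meromorphic solution of the double sine-Gordon equation (2.2) satisfies the Bateman equation (1.3). The same holds for (1.1) if and only if $P$ is not a quadratic or cubic polynomial with a root of multiplicity exactly two.*

Thus the equation which is sufficient for $\phi$ in [5] is, with these exceptions, necessary for the solution itself. The examples below show the role of our hypotheses.

**EXAMPLE 1.** The Ansatz
$$u=\tfrac16x^{-1/3}\varphi(\omega),\qquad\omega=x^{1/3}y^{1/2},$$
reduces $u_{xy}=6u^2$ to $\varphi''=6\varphi^2$. In the variable $\log(x^2y^3)$, this reduction is the Fisher wave equation with the speed $5/\sqrt6$ of [1].

The reduced equation is of Painlevé type, although $\omega$ does not satisfy (1.3). So the "only if" part of the Corollary in [5] fails for this equation. Proposition 4 shows which solutions of the reduction are single-valued in $\mathbb C^2$.

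**EXAMPLE 2.** The Ansatz
$$u=8^{-1/2}x^{-1/4}\varphi(\omega),\qquad\omega=x^{1/4}y^{1/2},$$
reduces $u_{xy}=2u^3$ to $\varphi''=2\varphi^3$. Hence the curves $xy^2=c$ satisfy the singularity manifold condition. By Case 2 of Proposition 3, they are not pole curves of any meromorphic solution. The local test alone therefore cannot give the classification.

**EXAMPLE 3.** Consider the conjecture of [5] for $\Box_nu+u^k=0$, with $k=2,3$. The singularity manifold condition depends only on the hypersurface. Every non-characteristic hyperplane satisfies it, since it is the pole of a plane wave. The conjecture is thus true for the solutions (1.4).

For $n\ge3$, however, (1.4) does not exhaust the solutions of the $n$-dimensional Bateman equation. That equation is the vanishing of the bordered Hessian determinant of $\phi$, and it holds for every $\phi(x_0,x_1)$.

Take $\phi=xy-1$. The coefficients below the resonance depend only on $x$ and $y$, so the condition is the 2-dimensional one. If it held, Lemma 3 would apply, since its proof works for formal series. As $\kappa$ is a nonzero constant, $f(\theta)$ would be a nonzero constant, which is impossible. So the conjecture is false for arbitrary solutions of the determinant equation.

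**EXAMPLE 4.** Let $n\ge3$, let $U''=P(U)$ with $U$ nonconstant and meromorphic, and let $\psi$ be entire. As in the sine-Gordon reduction of [5],
$$u=U\big(ix_2+\psi(x_0+x_1)\big)$$
is a meromorphic solution of (1.1). It is not a plane wave unless $\psi$ is affine. The hypothesis on the singular set in Proposition 1 therefore cannot be dropped, and the full classification for $n\ge3$ is not obtained here.
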